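\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Inverse problems for space--time fractional diffusion with one sequence of point values or one snapshot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
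We study the equation $\partial_t^\alpha u+(-\Delta_g)^\beta u=h$ on a complete connected Riemannian manifold of dimension at least two. The manifold and the orders $\alpha,\beta\in(0,1]$ are all unknown. For given orders, it is known that a specially constructed source and an observation on an open subset of space--time determine the manifold. We prove that, for a generic smooth source, the values of $u$ along one convergent sequence of points determine the manifold and both orders. The points can be placed on an arc of class $C^m$ for any finite $m$, whereas no $C^\infty$ arc suffices. We also construct a source for which the solution on a small ball at a single instant determines the orders. This snapshot determines the manifold if $\beta\ge1/2$, and, among closed manifolds, for all orders outside a null set.

\medskip\noindent
\textbf{Keywords}: inverse problem, fractional diffusion, heat equation, single measurement, uniqueness
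\end{abstract}

\section{Introduction}

\subsection{Statement of the problem and main results}

Fix $n\ge2$, an open ball $V\subset\R^n$, and an open ball $B$ with $\overline B\subset V$. By a \emph{medium} we mean a quadruple $(M,g,\alpha,\beta)$, where $\alpha,\beta\in(0,1]$ and $(M,g)$ is a connected complete smooth Riemannian manifold without boundary that contains $V$ as an open submanifold. The metric on $V$ is not assumed to be known. Given a real source $h$ supported in $\overline B\times(0,\infty)$, let $u^h$ solve
\begin{equation}\label{eq:FDE}
\begin{aligned}
\partial_t^\alpha u+(-\Delta_g)^\beta u&=h &&\text{in }M\times(0,\infty),\\
u(\cdot,0)&=0 &&\text{in }M,
\end{aligned}
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. For $\alpha=\beta=1$ this is the heat equation. Objects attached to a second medium carry a tilde. Two media are \emph{equivalent} if $\alpha=\wt\alpha$, $\beta=\wt\beta$, and $(M,g)$ is isometric to $(\wt M,\wt g)$.

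Helin, Lassas, Ylinen and Zhang \cite[Theorem~1]{HLYZ} constructed a source $h$ such that, for given orders, $u^h|_{V\times[0,T)}$ determines a closed manifold. Lassas and Wu \cite[Theorem~1.1]{LW} extended this to complete manifolds. We ask how much of this observation is needed, and whether the orders must be known.

A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{definition}\label{def:nondeg}
A sequence $x_k\to x_0$, $x_k\ne x_0$, is \emph{nondegenerate} if for every smooth function $F$ that is not flat at $x_0$ there is an $N$ such that $|F(x_k)|\ge|x_k-x_0|^N$ for all large $k$.
\end{definition}

\begin{theorem}\label{thm:points}
Let $(x_k)\subset B$ be a nondegenerate sequence converging to $x_0\in B$, and let $T>t_1>t_2>\cdots$ converge to $S>0$. Let $\X$ be the Fr\'echet space of smooth real functions on $\R^n\times\R$ supported in $\overline B\times[S,t_1]$. For a generic $h\in\X$, the numbers
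\[
u^h(x_k,t_k),\qquad k=1,2,\dots,
\]
determine the manifold and both orders.

That is, there is a dense $G_\delta$ set $\mathcal G\subset\X$, independent of the media, such that if $h\in\mathcal G$ and two media satisfy $u^h(x_k,t_k)=\wt u^h(x_k,t_k)$ for all $k$, then the media are equivalent.
\end{theorem}

Every nonempty open subset of a manifold contains a coordinate ball, so Theorem~\ref{thm:points} contains the two theorems quoted above.

\begin{remark}\label{rem:arc}
Let $w_1,\dots,w_n>0$ be linearly independent over $\Q$, and let $s_k\downarrow0$. Then
\[
x_k=x_0+(s_k^{w_1},\dots,s_k^{w_n})
\]
is nondegenerate. Indeed, distinct multi-indices $\gamma$ give distinct numbers $\gamma\cdot w$. If $F$ is not flat at $x_0$, Taylor's formula therefore gives $F(x_k)=cs_k^{\gamma\cdot w}(1+o(1))$ for some $\gamma$ and some $c\ne0$. If $w_1=1$ and $w_2,\dots,w_n>m$, the points lie on an embedded arc of class $C^m$. Thus the reading of a single point sensor moving along such an arc determines the medium.
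\end{remark}

One cannot take $m=\infty$, even if all sources and all times are available.

\begin{proposition}\label{prop:counter}
Let $\Sigma\subset V$ be the image of a $C^\infty$ embedding of a closed disc of dimension less than $n$. For any $\alpha,\beta\in(0,1]$ there are two media with these orders, whose manifolds are closed, flat and not homeomorphic, such that $u^h=\wt u^h$ on $\Sigma\times[0,\infty)$ for every $h\in C_c^\infty(V\times(0,\infty))$.
\end{proposition}

Every finite subset of $V$ lies on a smooth embedded arc. Hence finitely many fixed sensors never suffice, and the sequence in Theorem~\ref{thm:points} cannot be replaced by a finite set.

The times in Theorem~\ref{thm:points} are distinct. Our second theorem uses only one instant.

\begin{theorem}\label{thm:snapshot}
For every $T>0$ and every integer $m\ge0$ there is a source $h\in C_c^\infty((0,\infty);C^m(\R^n))$, supported in $\overline B$ in space, with the following property. If two media satisfy
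\begin{equation}\label{eq:snapshot}
u^h(\cdot,T)=\wt u^h(\cdot,T)\quad\text{on }B,
\end{equation}
then $\alpha=\wt\alpha$, $\beta=\wt\beta$, and $g=\wt g$ on $B$. Moreover, the media are equivalent in each of the following cases:
\begin{enumerate}[(a)]
\item $2\beta\ge\alpha$ and $4\beta+\alpha>2$; this includes all orders with $\beta\ge1/2$.
\item $M$ and $\wt M$ are compact, and either $2\beta>\alpha$ or $\beta$ is irrational.
\end{enumerate}
\end{theorem}

\begin{remark}
The source is given in Definition~\ref{def:h}. We neither prove nor disprove that a snapshot determines the manifold in the remaining cases. For closed manifolds, every remaining pair of orders has $\beta$ rational and $\beta\le\alpha/2$. Theorem~\ref{thm:points} has no exceptional orders.
\end{remark}

We split Theorem~\ref{thm:points} into two statements. Write $A=-\Delta_g$, and let $K_t(A)$ be the propagator of \eqref{eq:FDE}, defined in \eqref{eq:K} below. The statements are linked by the condition
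\begin{equation}\label{eq:flat}
K_\tau(A)\psi-\wt K_\tau(\wt A)\psi\ \text{ is flat at $x_0$ for all $\tau>0$ and $\psi\in C_c^\infty(B)$.}
\end{equation}

\begin{proposition}\label{prop:generic}
In the setting of Theorem~\ref{thm:points} there is a dense $G_\delta$ set $\mathcal G\subset\X$ such that, for $h\in\mathcal G$, any two media with $u^h(x_k,t_k)=\wt u^h(x_k,t_k)$ for all $k$ satisfy \eqref{eq:flat}.
\end{proposition}

\begin{proposition}\label{prop:onepoint}
Two media that satisfy \eqref{eq:flat} are equivalent.
\end{proposition}

\subsection{Motivation and literature}

Equation \eqref{eq:FDE} describes particles whose waiting times and jump lengths may have heavy tails. The orders record these tails, and they are properties of the medium just as the metric is. The two theorems model two simple instruments: a probe that reads the concentration at one moving point, and a camera that takes one picture.

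The closest works are \cite{HLYZ,LW}. From \cite{HLYZ} we take the idea of packing a dense family of spatial profiles into pulses with disjoint time supports, as well as the reduction to the wave equation. The final geometric step, there and here, is a theorem of Helin, Lassas, Oksanen and Saksala \cite{HLOS}, which rests on the boundary control method \cite{BK}.

For manifolds with boundary, Kian, Li, Liu and Yamamoto \cite{KLLY} and Kian \cite{Kian} recover coefficients, the manifold or the time order from one input, observed during a time interval. See also \cite{JK} for the time order in an unknown medium. Observations at one fixed time appear in \cite{CaKa,KOSY}, with infinitely many inputs. A potential in a known domain, observed everywhere at one time, is considered in \cite{CrKa}. We know of no earlier determination of an unknown manifold from one source and one instant, or from one convergent sequence of point values, even for the heat equation.

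Our sensors lie in the source region. Ylinen \cite{Y} has shown that uniqueness can fail when the source and receiver sets are disjoint. Proposition~\ref{prop:counter} comes from a reflection symmetry; for spectral data on hypersurfaces, compare \cite{KKL}.

The proof of Theorem~\ref{thm:snapshot} plays the locality of $\Delta_g$ against the nonlocality of a function of $\Delta_g$, as in the fractional Calder\'on problem on manifolds \cite{FGKU,CO}. The new difficulty is that infinitely many pulses contribute to one observed function. We separate them by complex analysis in the spectral parameter. Lemma~\ref{lem:Carlson} is a variant of Carlson's theorem, modelled on the relative Watson lemma of Malgrange and Ramis \cite{MR}. Irrational orders also play a special role in inverse source problems; see for example \cite{AY}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the facts we use about Mittag--Leffler functions and the Laplacian. Section~\ref{sec:direct} treats the direct problem and shows that short pulses can imitate the propagator at any time. In Section~\ref{sec:inverse} we prove Theorem~\ref{thm:points}, Proposition~\ref{prop:counter} and Theorem~\ref{thm:snapshot}, in this order. Two results on functions in a half-plane are placed in the Appendix.

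\section{Preliminaries}\label{sec:prelim}

\subsection{The Mittag--Leffler function}

Let $E_{a,b}(z)=\sum_{l\ge0}z^l/\Gamma(la+b)$, and put
\begin{equation}\label{eq:K}
K_t(\lambda)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda^\beta t^\alpha)\qquad(\re t>0,\ \lambda\ge0).
\end{equation}

\begin{proposition}\label{prop:ML}
Let $0<\alpha\le1$.
\begin{enumerate}[(i)]
\item $E_{\alpha,\alpha}$ is bounded for $\re z\le0$, so that $|K_t(\lambda)|\le C_\alpha|t|^{\alpha-1}$. The function $E_{\alpha,1}$ is bounded for $\alpha\pi/2\le|\arg z|\le\pi$.
\item If $\vartheta<\alpha\pi$, then $E_{\alpha,1}(z)-\alpha^{-1}\exp(z^{1/\alpha})$ is bounded for $|\arg z|\le\vartheta$.
\item As $x\to+\infty$,
\[
1-E_{\alpha,1}(-x)\sim\sum_{l\ge0}\frac{(-1)^lx^{-l}}{\Gamma(1-l\alpha)},
\]
and the expansion may be differentiated term by term.
\item For $s,r>0$,
\[
\int_0^\infty e^{-st}K_t(\lambda)\,dt=\frac1{s^\alpha+\lambda^\beta},\qquad
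\int_0^rK_t(\lambda)\,dt=\frac{1-E_{\alpha,1}(-\lambda^\beta r^\alpha)}{\lambda^\beta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The case $\alpha=1$ is elementary. For $\alpha<1$, (i)--(iii) follow from the asymptotic expansions in \cite[Theorems 1.3 and 1.4]{Po}. The expansion in (iii) holds in a sector, so Cauchy's estimates allow differentiation. The first formula in (iv) is \cite[Proposition~4]{HLYZ}, and the second follows by integrating the power series.
\end{proof}

\subsection{The Laplace--Beltrami operator}

By completeness, $A=-\Delta_g$ is essentially self-adjoint on $C_c^\infty(M)$. Let $P$ be the spectral measure of its closure. If $2l>N+n/2$, interior elliptic regularity shows that $(1+A)^{-l}$ is bounded from $L^2(M)$ to $C^N(\overline B)$. Hence, for bounded Borel functions $F$ and smooth $\psi$ supported in $\overline B$,
\begin{equation}\label{eq:elliptic}
\|F(A)\psi\|_{C^N(\overline B)}\le C\sup|F|\,\|\psi\|_{C^{2l}}.
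\end{equation}
The constant depends on the medium but not on $F$ or $\psi$.

The operators $\cos(\tau\sqrt A)$ propagate supports with unit speed \cite{CGT}. Thus, if $g=\wt g$ on $B$ and $\phi\in C_c^\infty(B)$, there is $d>0$ such that
\begin{equation}\label{eq:speed}
\cos(\tau\sqrt A)\phi=\cos\bigl(\tau\sqrt{\wt A}\bigr)\phi\in C_c^\infty(B)\qquad(|\tau|\le d).
\end{equation}

\begin{lemma}\label{lem:psido}
Let $F$ be a bounded Borel function that is smooth for large $\lambda$, with $F^{(l)}(\lambda)=O(\lambda^{-r-l})$ for some $r>0$ and all $l$. Then $F(A)$ defines a pseudodifferential operator in $V$. For large $|\eta|$ its symbol is $F(|\eta|_g^2)$, up to a symbol of order $-2r-1$. If $g=\wt g$ on $B$, the kernel of $F(A)-F(\wt A)$ is smooth on $B\times B$.
\end{lemma}

\begin{proof}
By elliptic regularity, rapidly decreasing functions of $A$ have smooth kernels. We may therefore assume that $f(\omega)=F(\omega^2)$ is a smooth even symbol. Write $F(A)=(2\pi)^{-1}\int\wh f(\tau)\cos(\tau\sqrt A)\,d\tau$ and insert a cutoff near $\tau=0$. The part away from zero is a rapidly decreasing function of $A$. By finite speed of propagation, the kernel of the other part near a given point depends only on the metric in a small neighbourhood of that point. It can therefore be computed on a closed manifold, where the description of the symbol is \cite[Chapter XII, \S1]{Ta}.
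\end{proof}

\begin{proposition}\label{prop:HLOS}
Suppose that $g=\wt g$ on $B$ and that $\langle P(\cdot)\psi,\phi\rangle=\langle\wt P(\cdot)\psi,\phi\rangle$ for all $\psi,\phi\in C_c^\infty(B)$. Then $(M,g)$ and $(\wt M,\wt g)$ are isometric.
\end{proposition}

\begin{proof}
The operators $\sin(\tau\sqrt A)/\sqrt A$ of the two media have the same matrix elements on $C_c^\infty(B)$. So every source in $C_c^\infty(B\times(0,\infty))$ produces the same solution of the wave equation on $B\times(0,\infty)$ in both manifolds. By \cite[Theorem~2]{HLOS}, this local source-to-solution operator determines a connected complete manifold of dimension at least two up to isometry.
\end{proof}

\section{Analysis of the direct problem}\label{sec:direct}

For $h\in C_c^2((0,\infty);L^2(M))$, problem \eqref{eq:FDE} has a unique strong solution, namely
\begin{equation}\label{eq:Duhamel}
u^h(t)=\int_0^tK_r(A)h(t-r)\,dr.
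\end{equation}
See \cite[Section~3]{HLYZ} for closed manifolds and \cite[Section~3]{LW} for complete ones. If $h$ is smooth, then $u^h(t)$ is smooth by elliptic regularity, so its point values are defined.

The following lemma provides pulses that work for all media at once.

\begin{lemma}\label{lem:pulse}
For any $\ell,\tau,\epsilon>0$ there is a real $a\in C_c^\infty(0,\ell)$ such that, for all $\alpha,\beta\in(0,1]$,
\[
\sup_{\lambda\ge0}\Bigl|K_\tau(\lambda)-\int a(r)K_r(\lambda)\,dr\Bigr|\le C_\alpha\epsilon.
\]
\end{lemma}

\begin{proof}
Choose a closed disc $D\subset\{\re z>0\}$ whose interior contains $\tau$ and an open interval $I\subset(0,\ell)$. Suppose that a measure on $\partial D$ annihilates all the functions $z\mapsto\int a(r)(z-r)^{-1}dr$ with $a\in C_c^\infty(I)$. Its Cauchy transform then vanishes on $I$, hence in the interior of $D$, and in particular at $\tau$. By the Hahn--Banach theorem, these functions approximate $(z-\tau)^{-1}$ uniformly on $\partial D$. Now
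\[
K_\tau(\lambda)-\int a(r)K_r(\lambda)\,dr
=\frac1{2\pi i}\int_{\partial D}K_z(\lambda)\Bigl[\frac1{z-\tau}-\int\frac{a(r)}{z-r}\,dr\Bigr]dz,
\]
and $|K_z(\lambda)|\le C_\alpha\max(1,|z|^{-1})$. This gives a complex $a$ with the required property. Since $K_r(\lambda)$ is real for $r>0$, we may replace $a$ by its real part.
\end{proof}

\section{Analysis of the inverse problem}\label{sec:inverse}

\subsection{The point values determine the propagator to infinite order at one point}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Put $\epsilon_k=|x_k-x_0|^k$. For rational $\tau>0$, let $a_{k,\tau}$ be given by Lemma~\ref{lem:pulse} with $\ell=t_k-t_{k+1}$ and $\epsilon=\epsilon_k$. Let $\Psi$ be a countable subset of $C_c^\infty(B)$ that is dense in it for the topology of $C^\infty(\overline B)$.

For rational $\tau>0$, $\psi\in\Psi$ and $N\ge1$, let $U(\tau,\psi,N)$ be the set of $h\in\X$ for which there exist $k\ge N$ and $R>0$ with
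\begin{equation}\label{eq:open}
\sup_{t\le t_k}\bigl\|Rh(\cdot,t)-a_{k,\tau}(t_k-t)\psi\bigr\|_{C^{2n}}<\epsilon_k.
\end{equation}
This set is open. It is also dense. Indeed, elements of $\X$ vanish to infinite order at $t=S$, so those that vanish near $t=S$ are dense. Such an element $h_0$ vanishes for $t\le t_k$ once $k$ is large. For such a $k\ge N$, the source $h_0+R^{-1}a_{k,\tau}(t_k-t)\psi$ belongs to $U(\tau,\psi,N)$, and it tends to $h_0$ as $R\to\infty$. By Baire's theorem, the intersection $\mathcal G$ of all the sets $U(\tau,\psi,N)$ is a dense $G_\delta$.

Let $h\in\mathcal G$, and fix a rational $\tau>0$ and $\psi\in\Psi$. Then \eqref{eq:open} holds for infinitely many $k$, with $R=R_k$. For these $k$, formula \eqref{eq:Duhamel}, estimate \eqref{eq:elliptic} and Lemma~\ref{lem:pulse} give
\[
\bigl|R_ku^h(x_k,t_k)-(K_\tau(A)\psi)(x_k)\bigr|\le C\epsilon_k,
\]
with $C$ independent of $k$. Here we used $\int_0^T\sup_\lambda|K_r(\lambda)|\,dr<\infty$. The same estimate holds in the second medium, with the same $R_k$. If the observed values agree, the function $F=K_\tau(A)\psi-\wt K_\tau(\wt A)\psi$ therefore satisfies $|F(x_k)|\le C|x_k-x_0|^k$ for infinitely many $k$. By nondegeneracy, $F$ is flat at $x_0$. The derivatives of $F$ at $x_0$ depend continuously on $\tau$ and $\psi$ by \eqref{eq:elliptic}, and \eqref{eq:flat} follows.
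\end{proof}

\subsection{The Taylor series at one point determine the medium}

\begin{proof}[Proof of Proposition~\ref{prop:onepoint}]
Let $\gamma$ be a multi-index and $\psi\in C_c^\infty(B)$. For large $l$, the functional $v\mapsto\partial^\gamma((1+A)^{-l}v)(x_0)$ is represented by some $w\in L^2(M)$. The measure $\rho_{\gamma,\psi}=\langle P(\cdot)(1+A)^l\psi,w\rangle$ has finite absolute moments of all orders, and
\[
\partial^\gamma(F(A)\psi)(x_0)=\int F\,d\rho_{\gamma,\psi}
\]
for every Borel function $F$ of polynomial growth. Condition \eqref{eq:flat} says that
\begin{equation}\label{eq:rho}
\int K_t\,d\rho_{\gamma,\psi}=\int\wt K_t\,d\wt\rho_{\gamma,\psi}\qquad(t>0).
\end{equation}

\emph{The orders.} Take $\gamma=0$ and $\psi(x_0)=1$. As $t\to0$, the two sides of \eqref{eq:rho} are asymptotic to $t^{\alpha-1}/\Gamma(\alpha)$ and $t^{\wt\alpha-1}/\Gamma(\wt\alpha)$. Hence $\alpha=\wt\alpha$. Now take the Laplace transform of \eqref{eq:rho}, for any $\gamma$ and $\psi$. By Proposition~\ref{prop:ML}(iv) and the injectivity of the Stieltjes transform,
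\begin{equation}\label{eq:push}
\int F(\lambda^\beta)\,d\rho_{\gamma,\psi}=\int F(\lambda^{\wt\beta})\,d\wt\rho_{\gamma,\psi}
\end{equation}
for all $F$ of polynomial growth. Suppose that $\kappa=\wt\beta/\beta<1$. Choose a nonzero $\psi\ge0$ that vanishes near $x_0$, and use \eqref{eq:push} with $\gamma=0$ and $F(x)=x^{1/\beta}$. We obtain
\[
0=(A\psi)(x_0)=\int\lambda^\kappa\,d\wt\rho_{0,\psi}
=-\frac{\kappa}{\Gamma(1-\kappa)}\int_0^\infty(e^{-t\wt A}\psi)(x_0)\,\frac{dt}{t^{1+\kappa}}.
\]
The right side is negative, because the heat kernel of a connected manifold is positive. This contradiction, and the same argument with the media exchanged, give $\beta=\wt\beta$. Thus $\rho_{\gamma,\psi}=\wt\rho_{\gamma,\psi}$ for all $\gamma$ and $\psi$.

\emph{The metric on $B$.} Let $v=A\psi-\wt A\psi\in C_c^\infty(B)$. Since
\[
\rho_{\gamma,A\psi}=\lambda\rho_{\gamma,\psi}=\lambda\wt\rho_{\gamma,\psi}=\wt\rho_{\gamma,\wt A\psi}=\rho_{\gamma,\wt A\psi},
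\]
we have $\rho_{\gamma,v}=0$ for every $\gamma$. The function $U(x,y)=(e^{-y\sqrt A}v)(x)$ solves $(\Delta_g+\partial_y^2)U=0$ on $M\times(0,\infty)$, and
\[
\partial_y^l\partial_x^\gamma U(x_0,1)=\int(-\sqrt\lambda)^le^{-\sqrt\lambda}\,d\rho_{\gamma,v}=0.
\]
By Aronszajn's theorem \cite{Ar}, a harmonic function on a connected Riemannian manifold that is flat at one point vanishes identically. So $U=0$, and $v=0$. Hence $A=\wt A$ on $C_c^\infty(B)$, and comparing principal symbols gives $g=\wt g$ on $B$.

\emph{The manifold.} The function $e^{-y\sqrt A}\psi-e^{-y\sqrt{\wt A}}\psi$ is now harmonic on $B\times(0,\infty)$, and it is flat at $(x_0,1)$. It therefore vanishes on $B\times(0,\infty)$. Pair it with $\phi\in C_c^\infty(B)$ and use the injectivity of the Laplace transform. This gives the hypothesis of Proposition~\ref{prop:HLOS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
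Take $\mathcal G$ from Proposition~\ref{prop:generic} and apply Proposition~\ref{prop:onepoint}.
\end{proof}

\subsection{Sensors on a smooth arc do not determine the manifold}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
By the disc theorem \cite[Chapter~8, \S3]{Hi}, there is a diffeomorphism of $V$ onto the unit ball that maps $\Sigma$ into $\{x^n=0\}$. We use it to identify $V$ with the unit ball. Let $\Lambda=(2\Z)^n$, and let $\wt\Lambda$ be generated by the translations by $2e_2,\dots,2e_n$ and the glide reflection
\[
(x^1,\dots,x^n)\mapsto(x^1+2,x^2,\dots,x^{n-1},-x^n).
\]
Both groups act freely, with fundamental domain $(-1,1)^n\supset V$. The quotient $M=\R^n/\Lambda$ is a flat torus. The quotient $\wt M=\R^n/\wt\Lambda$ is the product of a flat Klein bottle and a flat $(n-2)$-torus, so it is not orientable.

If $x^n=0$, the orbit of $x$ under either group is $x+(2\Z)^n$. The heat kernel with pole $x$ is the sum of the Euclidean heat kernels with poles in this orbit. Hence $(e^{-tA}\psi)(x)=(e^{-t\wt A}\psi)(x)$ for all $t>0$, $x\in\Sigma$ and $\psi\in C_c^\infty(V)$. By the injectivity of the Laplace transform, $(F(A)\psi)(x)=(F(\wt A)\psi)(x)$ for every bounded Borel function $F$. Now apply \eqref{eq:Duhamel}.
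\end{proof}

\subsection{A snapshot determines the orders and the metric near the source}

Let $(\eta_k)$ be dense in the unit sphere of $\R^n$. Let $\chi_0\in C^\infty(\R^n)$ be positive in $B$ and zero elsewhere, and set
\[
\xi(x)=\chi_0(x)\sum_{k\ge1}2^{-k(m+1)}\cos(2^k\eta_k\cdot x)\in C^m(\R^n).
\]
If $\chi\in C_c^\infty(B)$ is nonnegative and nonzero, the Fourier transform of $\chi\xi$ at $2^k\eta_k$ equals $2^{-k(m+1)}(\frac12\int\chi\chi_0+o(1))$. This is because all other frequencies in the series are at distance at least $2^{k-1}$. So the wave front set of $\xi$ contains $T^*B\setminus0$.

\begin{definition}\label{def:h}
Let $\psi_1,\psi_2,\ldots\in C_c^\infty(B)$ be real and span a dense subspace of $L^2(B)$. Choose nonzero nonnegative functions $a_1,a_2,\dots$ and $b_0,b_1,\dots$ in $C_c^\infty(0,T)$ whose supports are disjoint and arranged in the order
\[
\supp a_1<\supp a_2<\cdots<\supp b_2<\supp b_1<\supp b_0.
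\]
Normalize $\int b_0=1$, and make the other amplitudes so small that
\[
\sum_{k\ge1}(\|a_k\|_{C^N}+\|b_k\|_{C^N})\|\psi_k\|_{C^N}<\infty\quad\text{for every }N.
\]
Define $h$ on $[0,T]$ by $h(0)=0$ and
\begin{equation}\label{eq:h}
\partial_th(t)=b_0(t)\xi+\sum_{k\ge1}a_k(t)\psi_k+\sum_{k\ge1}b_k(t)\psi_k,
\end{equation}
and cut it off smoothly after time $T$.
\end{definition}

List the terms of \eqref{eq:h} as $c_j(t)f_j$, $j\ge0$, with $c_0f_0=b_0\xi$. All the $c_j$ are supported in $(0,T-\delta)$ for some $\delta>0$. Integrating by parts in \eqref{eq:Duhamel} and using Proposition~\ref{prop:ML}(iv), we find
\begin{equation}\label{eq:Phi}
u^h(T)=\sum_j\Phi_j(A^\beta)f_j,\qquad
\Phi_j(z)=\int_0^T\frac{1-E_{\alpha,1}(-z(T-t)^\alpha)}{z}\,c_j(t)\,dt.
\end{equation}
The functions $\Phi_j$ are entire. They are $O(\|c_j\|_{L^1})$ on compact sets, uniformly in $j$, and by Proposition~\ref{prop:ML}(i),
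\begin{equation}\label{eq:Phibound}
|\Phi_j(z)|\le\frac{C\|c_j\|_{L^1}}{1+|z|}\qquad(|\arg z|\le\pi-\alpha\pi/2).
\end{equation}

\begin{proposition}\label{prop:local}
If \eqref{eq:snapshot} holds for this source, then $\alpha=\wt\alpha$, $\beta=\wt\beta$, and $g=\wt g$ on $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:elliptic}, the terms with $j\ge1$ in \eqref{eq:Phi} add up to a smooth function on $B$. Hence $L\xi$ is smooth on $B$, where $L=\Phi_0(A^\beta)-\wt\Phi_0(\wt A^{\wt\beta})$. Proposition~\ref{prop:ML}(iii) gives the differentiable expansion
\[
\Phi_0(z)\sim\sum_{l\ge0}(-1)^l\kappa_l(\alpha)z^{-l-1},\qquad
\kappa_l(\alpha)=\frac1{\Gamma(1-l\alpha)}\int_0^T(T-t)^{-l\alpha}b_0(t)\,dt,
\]
as $z\to+\infty$, with $\kappa_0=1$. By Lemma~\ref{lem:psido}, $L$ is a difference of pseudodifferential operators with principal symbols $|\eta|_g^{-2\beta}$ and $|\eta|_{\wt g}^{-2\wt\beta}$.

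If $L$ were elliptic at a point of $T^*B\setminus0$, that point would lie outside the wave front set of $\xi$ by microlocal elliptic regularity \cite[Section~18.1]{Ho}. This is impossible. It follows first that $\beta=\wt\beta$, and then that $g=\wt g$ on $B$.

On $B$, the operator $L$ now differs from $(\Phi_0-\wt\Phi_0)(A^\beta)$ by a smoothing operator. It would be elliptic if $\kappa_l(\alpha)\ne\kappa_l(\wt\alpha)$ for some $l$, so all these coefficients agree. They determine $\alpha$. Indeed, $\kappa_1(\alpha)=0$ exactly when $\alpha=1$. For $\alpha<1$, the reflection formula gives $|\kappa_l(\alpha)|=|\sin(\pi l\alpha)|\,\Gamma(l\alpha)e^{O(l)}$. Since $\sin(\pi l\alpha)$ does not tend to zero, $\limsup_l\log|\kappa_l(\alpha)|/(l\log l)=\alpha$.
\end{proof}

\subsection{A snapshot determines the manifold}

In this subsection we assume \eqref{eq:snapshot}. By Proposition~\ref{prop:local}, the two media have the same orders and induce the same inner product on $L^2(B)$. Fix a real $\phi\in C_c^\infty(B)$, and define finite real measures on $[0,\infty)$ by
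\[
\nu_j=\langle P(\cdot)f_j,\phi\rangle-\langle\wt P(\cdot)f_j,\phi\rangle,\qquad
\sigma=\sum_j\Phi_j(\lambda^\beta)\,\nu_j.
\]
Their total variations satisfy $\sum_j\|c_j\|_{L^1}\|\nu_j\|<\infty$. Our aim is to show that all the $\nu_j$ with $j\ge1$ vanish. Each $\psi_k$ occurs twice in \eqref{eq:h}, so it is enough to do this for the pulses $a_k$, or for the pulses $b_k$.

Pair both $f_j-f_j=0$ and $u^h(T)-\wt u^h(T)=0$ on $B$ with the function in \eqref{eq:speed}. This shows that each measure $\nu\in\{\sigma,\nu_0,\nu_1,\dots\}$ satisfies
\begin{equation}\label{eq:gap}
\int\cos(\tau\sqrt\lambda)\,d\nu(\lambda)=0\qquad(|\tau|\le d).
\end{equation}
For a finite real measure $\nu$ on $[0,\infty)$, put
\[
\wh\nu(\omega)=\int\frac{d\nu(\lambda)}{\lambda-\omega^2}\qquad(\omega\in\C\setminus\R).
\]
This function is even and determines $\nu$. In the upper half-plane, $\omega\wh\nu(\omega)$ is a difference of two functions with nonnegative imaginary part. So $\wh\nu$ is of bounded type there (see the Appendix). For $\im\omega>0$ we have
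\[
\frac1{\lambda-\omega^2}=\frac i\omega\int_0^\infty e^{i\omega\tau}\cos(\tau\sqrt\lambda)\,d\tau,
\]
so \eqref{eq:gap} implies
\begin{equation}\label{eq:decay}
|\wh\nu(\omega)|\le\frac{\|\nu\|}{|\omega|\,|\im\omega|}\,e^{-d|\im\omega|}.
\end{equation}

We let $\omega$ vary on the Riemann surface of the logarithm and write $\theta=\arg\omega$. For $\theta\notin\pi\Z$, define
\begin{equation}\label{eq:G}
G(\omega)=\wh\sigma(\omega)-\sum_j\Phi_j(\omega^{2\beta})\wh\nu_j(\omega)
=\sum_j\int\frac{\Phi_j(\lambda^\beta)-\Phi_j(\omega^{2\beta})}{\lambda-\omega^2}\,d\nu_j(\lambda).
\end{equation}
Put
\[
p=\frac{2\beta}{\alpha},\qquad\theta_0=\frac{\pi(2-\alpha)}{4\beta},\qquad
s=|\omega|^pe^{i(p(\theta-\theta_0)-\pi/2)}.
\]
Then $s^\alpha=e^{-i\pi}\omega^{2\beta}$ and $\re s=|\omega|^p\sin(p(\theta-\theta_0))$. The bound \eqref{eq:Phibound} applies to $\Phi_j(\omega^{2\beta})$ when $|\theta|\le\theta_0$. To describe what happens beyond this sector, let $\Lap$ denote the Laplace transform and set
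\begin{equation}\label{eq:H}
H(\omega)=\frac{e^{sT}}{\alpha\,\omega^{2\beta}}\sum_j\wh\nu_j(\omega)\,\Lap c_j(s).
\end{equation}
By Proposition~\ref{prop:ML}(ii) and \eqref{eq:decay}, for every $\epsilon>0$,
\begin{equation}\label{eq:GH}
|G(\omega)-H(\omega)|\le C_\epsilon e^{-d|\im\omega|}\qquad(|\arg s|\le\pi-\epsilon,\ |\im\omega|\ge\epsilon).
\end{equation}

\begin{lemma}\label{lem:G}
The function $G$ extends holomorphically to $|\theta|<\pi$. If $\alpha<1$ or $\beta\le1/2$, it vanishes identically there. If $\alpha=1$ and $\beta>1/2$, there are $\theta_1,\delta'>0$ such that $G(\omega)=O(e^{-\delta'|\omega|^p})$ as $\omega\to\infty$ with $|\theta|\le\theta_1$.
\end{lemma}

\begin{proof}
The singularity at $\omega=\sqrt\lambda$ in the last integrand of \eqref{eq:G} is removable. By Cauchy's estimates, the integrand is $O(\|c_j\|_{L^1})$ uniformly in $\lambda$ and $j$, and locally uniformly in $|\theta|<\pi$. This gives the extension.

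Let $\Pi=\{\re\omega\ge1\}$. The functions $\Phi_j(\omega^{2\beta})$ are $O(\|c_j\|_{L^1})$ on $[0,\infty)$ and on the half-strip $\re\omega\ge1/2$, $|\im\omega|\le2$. The same argument therefore shows that $G$ is bounded on $\Pi\cap\{|\im\omega|\le1\}$. For $|\im\omega|\ge1$ we use the first expression in \eqref{eq:G}, with \eqref{eq:Phibound} and \eqref{eq:decay}. Together these give
\begin{equation}\label{eq:Gbound}
|G(\omega)|\le Ce^{-d|\im\omega|}\qquad(\omega\in\Pi,\ |\theta|\le\theta_0).
\end{equation}
If $\theta_0\ge\pi/2$, then $G=0$ by Lemma~\ref{lem:Carlson}(i). This covers all orders with $\beta\le1/2$.

Suppose that $\theta_0<\pi/2$. Then $p>(2-\alpha)/\alpha\ge1$. Choose $0<\theta_1<\theta_2<\theta_0$ with $p(\theta_0-\theta_1)<\pi/2$. For $\theta_1\le\theta\le\pi/2$, the number $\arg s=(2\beta\theta-\pi)/\alpha$ stays in a compact subset of $(-\pi,0]$. So \eqref{eq:GH} holds on this part of $\Pi$. For $\theta_1\le\theta\le\theta_2$, $\re s$ is at most a negative multiple of $|\omega|^p$. Since $T-t\ge\delta$ on the supports of the $c_j$, we have $|H|\le Ce^{-\delta''|\omega|^p}$ on this part of $\Pi$, for some $\delta''>0$.

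Let $\chi(\theta)$ be smooth, zero for $\theta\le\theta_1$, and one for $\theta\ge\theta_2$. Define $W=G-\chi(\theta)H$ on the upper half of $\Pi$, and $W(\overline\omega)=\overline{W(\omega)}$ on the lower half. The function $G$ has the same symmetry, so $W=G$ for $|\theta|\le\theta_1$. The preceding estimates show that, on $\Pi$,
\[
|W|\le Ce^{-d|\im\omega|},\qquad|\overline\partial W|\le Ce^{-\delta''|\omega|^p}.
\]
Lemma~\ref{lem:Carlson}(ii) now gives $G=O(e^{-\delta'|\omega|^p})$ for $|\theta|\le\theta_1$.

Finally, assume in addition that $\alpha<1$. By \eqref{eq:Gbound}, the function $Q(z)=G(1+(-iz)^{2\theta_0/\pi})$ is bounded and holomorphic in the upper half-plane. We have $2p\theta_0/\pi=(2-\alpha)/\alpha>1$, so $y^{-1}\log|Q(iy)|\to-\infty$. By Proposition~\ref{prop:AH}, $Q=0$, and hence $G=0$.
\end{proof}

In the one case where Lemma~\ref{lem:G} does not give $G=0$, we separate the pulses starting from the last one.

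\begin{lemma}\label{lem:backward}
If $\alpha=1$ and $\beta>1/2$, then $\nu_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Put $n_j(z)=\int e^{-z(T-t)}c_j(t)\,dt$ and $\nu_*=\sum_j\|c_j\|_{L^1}\nu_j$. Here $z\Phi_j(z)=\|c_j\|_{L^1}-n_j(z)$ and $s=-\omega^{2\beta}$, so
\[
\lambda^\beta\sigma=\nu_*-\sum_jn_j(\lambda^\beta)\nu_j,\qquad
G-H=\wh\sigma-\omega^{-2\beta}\wh\nu_*.
\]
The last function is of bounded type in the upper half-plane. On every ray with small $\theta>0$, both $G$ and $H$ decay faster than any exponential, since $p>1$. By Proposition~\ref{prop:AH}, $\wh\nu_*=\omega^{2\beta}\wh\sigma$ in the upper half-plane.

If $\beta<1$, take $\omega=iy$. Then $\wh\nu_*$ and $\wh\sigma$ are real while $\omega^{2\beta}$ is not, so $\nu_*=\sigma=0$. If $\beta=1$, note that $\sigma$ has total mass zero by \eqref{eq:gap}. Hence $\wh{\lambda\sigma}=\omega^2\wh\sigma=\wh\nu_*$. In both cases $\lambda^\beta\sigma=\nu_*$, that is,
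\begin{equation}\label{eq:sumzero}
\sum_jn_j(\lambda^\beta)\,\nu_j=0.
\end{equation}

Suppose that the measures belonging to $b_0,\dots,b_{k-1}$ vanish, and let $c_j=b_k$. All the other remaining pulses end at least some $\epsilon>0$ before $b_k$ begins. For these pulses $c_i$ and for $z\ge0$,
\[
\frac{n_i(z)}{n_j(z)}\le e^{-\epsilon z}\frac{\|c_i\|_{L^1}}{\|c_j\|_{L^1}}.
\]
So \eqref{eq:sumzero} gives $\int e^{\epsilon\lambda^\beta}d|\nu_j|<\infty$. As $\beta>1/2$, the function $\tau\mapsto\int\cos(\tau\sqrt\lambda)\,d\nu_j$ is entire. It vanishes identically by \eqref{eq:gap}, so $\nu_j=0$. Induction on $k\ge0$ finishes the proof.
\end{proof}

When $G=0$, we start from the first pulse instead.

\begin{lemma}\label{lem:forward}
Suppose that $G=0$ for $|\theta|<\pi$, and that (a) or (b) of Theorem~\ref{thm:snapshot} holds. Then $\nu_j=0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
If both manifolds are compact, then $\wh\sigma$ and the $\wh\nu_j$ are meromorphic on $\C$, with poles in a common discrete subset of $\R$. In that case $G$ is meromorphic on the whole Riemann surface of the logarithm, so it vanishes on every sheet.

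Assume first that (a) holds, or that the manifolds are compact and $p>1$. Condition (a) says that $p\ge1$ and $\theta_0<\pi$. Let $I$ be the set of $\theta\in(\theta_0,\theta_0+\pi/p)$ with $\theta<\pi$ in the first case, and with $\theta\notin\pi\Z$ in the second. It is open and nonempty. On each ray with $\theta\in I$ we have $G=0$ and $|\arg s|<\pi/2$. So \eqref{eq:H} and \eqref{eq:GH} give
\begin{equation}\label{eq:first}
\sum_j\wh\nu_j(\omega)\,\Lap c_j(s)=O\bigl(|\omega|^{2\beta}e^{-T\re s}\bigr).
\end{equation}

Suppose that the measures belonging to $a_1,\dots,a_{k-1}$ vanish. Let $c_j=a_k$ and $q=\max\supp a_k$. All later pulses are supported in $[q+\epsilon,T-\delta]$ for some $\epsilon>0$. By \eqref{eq:first} and \eqref{eq:decay},
\[
\wh\nu_j(\omega)\,\Lap a_k(s)=O(e^{-(q+\epsilon)\re s})
\]
on each of these rays. The function $\Lap a_k$ is bounded in the right half-plane, and $\Lap a_k(s)\ge e^{-qs}\int a_k$ for $s>0$. By Proposition~\ref{prop:AH}, $\log|\Lap a_k(s)|\ge-q\re s-o(|s|)$ on almost every ray. Therefore
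\begin{equation}\label{eq:rate}
\limsup_{r\to\infty}r^{-p}\log|\wh\nu_j(re^{i\theta})|\le-\epsilon\sin(p(\theta-\theta_0))<0
\qquad\text{for a.e.\ }\theta\in I.
\end{equation}

Suppose that $\nu_j\ne0$. Since $\wh\nu_j$ is even, Proposition~\ref{prop:AH} gives a real number $b$ such that $r^{-1}\log|\wh\nu_j(re^{i\theta})|\to b|\sin\theta|$ for almost every $\theta$. If $p>1$, this contradicts \eqref{eq:rate}. If $p=1$, then $I=(\theta_0,\pi)$, and \eqref{eq:rate} gives $b\sin\theta\le-\epsilon\sin(\theta-\theta_0)$ on $I$. Letting $\theta\to\pi$ yields $0\le-\epsilon\sin\theta_0<0$, again a contradiction. Hence $\nu_j=0$, and induction on $k$ proves the claim.

It remains to treat compact manifolds with irrational $\beta$. Fix a point $\omega$ with $0<\theta<\pi$, and consider the entire function $Y(z)=\sum_j\Phi_j(z)\wh\nu_j(\omega)$. Since $G$ vanishes on every sheet,
\[
Y(\omega^{2\beta}e^{4\pi i\beta l})=\wh\sigma(\omega)\qquad(l\in\Z).
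\]
These points are dense in a circle, so $Y$ is constant. By \eqref{eq:Phibound}, $Y=0$. Taking Taylor coefficients at $z=0$ in \eqref{eq:Phi}, we obtain
\[
\int_0^T(T-t)^{l\alpha}\sum_j\wh\nu_j(\omega)c_j(t)\,dt=0\qquad(l\ge1).
\]
By the Weierstrass theorem in the variable $(T-t)^\alpha$, the sum under the integral vanishes. The $c_j$ are nonzero and have disjoint supports, so $\wh\nu_j(\omega)=0$ for every $j$. As $\omega$ was arbitrary, $\nu_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snapshot}]
Let $h$ be the source of Definition~\ref{def:h}. The first assertion is Proposition~\ref{prop:local}. Assume (a) or (b). If $\alpha=1$ and $\beta>1/2$, apply Lemma~\ref{lem:backward}. Otherwise apply Lemmas~\ref{lem:G} and~\ref{lem:forward}. In either case
\[
\langle P(\cdot)\psi_k,\phi\rangle=\langle\wt P(\cdot)\psi_k,\phi\rangle
\]
for all $k$ and all $\phi\in C_c^\infty(B)$. The $\psi_k$ span a dense subspace of $L^2(B)$, so Proposition~\ref{prop:HLOS} shows that the manifolds are isometric.
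\end{proof}

\appendix

\section{Functions in a half-plane}

A holomorphic function in a half-plane is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions. The class is closed under sums, products and holomorphic quotients, and it contains every holomorphic function with nonnegative imaginary part. The following is the Ahlfors--Heins theorem, together with the standard formula for the mean type; see \cite{AH}, \cite[Chapter~7]{Bo} and \cite[Chapter~1]{dB}.

\begin{proposition}\label{prop:AH}
Let $Q\not\equiv0$ be of bounded type in the upper half-plane. Then $b=\limsup_{y\to\infty}y^{-1}\log|Q(iy)|$ is finite, and
\[
\lim_{r\to\infty}r^{-1}\log|Q(re^{i\theta})|=b\sin\theta\qquad\text{for a.e.\ }\theta\in(0,\pi).
\]
\end{proposition}

\begin{lemma}\label{lem:Carlson}
Let $W$ be of class $C^1$ on $\Pi=\{\re\omega\ge1\}$, with $|W(\omega)|\le Ce^{-d|\im\omega|}$ for some $d>0$.
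\begin{enumerate}[(i)]
\item If $\overline\partial W=0$, then $W=0$.
\item If $|\overline\partial W|\le Ce^{-\delta|\omega|^p}$ with $\delta>0$ and $p>1$, then for every $\vartheta<\pi/2$ there is $\delta'>0$ such that $W(\omega)=O(e^{-\delta'|\omega|^p})$ as $\omega\to\infty$ with $|\arg\omega|\le\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=x+iy$. Put $a=d/\pi$ and $Z_R(\omega)=\exp(R\omega-a\omega\log\omega)$ for $R\ge1$. Since $0\le y\arg\omega\le\pi|y|/2$ on $\Pi$,
\[
e^{Rx-ax\log|\omega|}\le|Z_R(\omega)|\le e^{Rx-ax\log|\omega|+d|y|/2}.
\]
For fixed $R$, the product $Z_RW$ thus decays exponentially at infinity in $\Pi$. On $\partial\Pi$ it is at most $Ce^{R-d|y|/2}$ in modulus. For $\omega_0\in\Pi$ with $x_0=\re\omega_0\ge2$, the Cauchy--Pompeiu formula gives
\[
e^{Rx_0-ax_0\log|\omega_0|}|W(\omega_0)|
\le Ce^R+\frac1\pi\iint_\Pi\frac{e^{(R+d)|\omega|}\,|\overline\partial W(\omega)|}{|\omega-\omega_0|}\,dx\,dy,
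\]
with $C$ independent of $R$ and $\omega_0$.

In case (i), let $R\to\infty$. Then $W(\omega_0)=0$, and $W=0$ by analytic continuation.

In case (ii), put $p'=p/(p-1)$. Young's inequality gives $(R+d)|\omega|-\delta|\omega|^p/2\le C_1R^{p'}$, and we may take $C_1\ge1$. The right side above is therefore at most $Ce^{C_1R^{p'}}$, uniformly in $\omega_0$. For large $\omega_0$ with $|\arg\omega_0|\le\vartheta$, choose $R=\epsilon|\omega_0|^{p-1}$. Then
\[
|W(\omega_0)|\le C\exp\Bigl(-(\epsilon\cos\vartheta-C_1\epsilon^{p'})|\omega_0|^p+a|\omega_0|\log|\omega_0|\Bigr).
\]
Since $p'>1$, the coefficient $\epsilon\cos\vartheta-C_1\epsilon^{p'}$ is positive for small $\epsilon$. Since $p>1$, the claim follows.
\end{proof}

\end{document}
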